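\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tv}{d_{\mathrm{TV}}}


\begin{document}

\title{Smooth $\times a,\times b$ rigidity fails in entropy zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Furstenberg's measure conjecture is equivalent to the statement that singular non-atomic measures $\mu,\nu$, invariant under $\times a$ and $\times b$ respectively, are mutually singular. In positive entropy this is known to remain true when $\mu$ is moved by a $C^2$-diffeomorphism. We show that in entropy zero it becomes false after an arbitrarily small $C^\infty$ change of coordinates: one can make $f\mu$ and $\nu$ as close as desired in total variation. We also construct a non-atomic $\times a$-invariant measure whose typical points have deterministic squares, and, for each finite $r$, a $C^r$-embedding of an infinite minimal $\times a$-invariant set in a proper closed $\times b$-invariant set.
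\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$, and for an integer $a\ge2$ let $T_a:\T\to\T$ be multiplication by $a$. Write $a\not\sim b$ when $\log a/\log b$ is irrational. For such $a,b$, Furstenberg \cite{F} showed that an infinite closed set invariant under $T_a$ and $T_b$ is the whole circle. His conjecture that Lebesgue measure is the only non-atomic probability measure invariant under both maps is still open. Rudolph and Johnson \cite{R,J} proved it for ergodic measures of positive entropy.

Later work has shown that these phenomena survive smooth changes of coordinates, which destroy the commutation of the two maps. Let $\mu$ be $T_a$-invariant and ergodic with $0<\dim\mu<1$, let $f$ be a $C^2$-diffeomorphism, and write $f\mu$ for the image measure. Hochman \cite{H12} proved that $f\mu$ is singular to every $T_b$-invariant measure if $b\not\sim a$. He also proved that if $f\mu$ and $\mu$ are equivalent on a set $E$, then $\log|f'(x)|/\log a\in\Q$ for $\mu$-a.e.\ $x\in f^{-1}E$. Hochman and Shmerkin \cite[Theorem 1.10]{HS}, extending Host's theorem \cite{Host}, showed that $f(x)$ is normal in base $b$ for $\mu$-a.e.\ $x$. For closed sets no entropy is needed: by \cite[Theorem 1]{H18}, an infinite proper closed $T_a$-invariant set is never carried onto a $T_b$-invariant one by a $C^2$-diffeomorphism.

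These results suggest that measure rigidity is a property of the smooth conjugacy classes of $T_a$ and $T_b$, and that Furstenberg's conjecture might be proved by comparing the small-scale geometry of the two kinds of measures. Our main theorem shows that in entropy zero, which is the open case, rigidity is not such a property. Put $\tv(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

\begin{thm}\label{thm:main}
Let $a\not\sim b$, let $\varepsilon>0$, let $\mathcal U$ be a neighborhood of the identity in the group of $C^\infty$-diffeomorphisms of $\T$, and let $\phi(n)=o(n)$. There are non-atomic probability measures $\mu,\nu$ of entropy zero, invariant and ergodic for $T_a,T_b$ respectively, such that:
\begin{enumerate}
\item\label{part:ab} Some $f\in\mathcal U$ satisfies $\tv(f\mu,\nu)<\varepsilon$.
\item\label{part:aa} Some $f\in\mathcal U$ satisfies $\tv(f\mu,\mu)<\varepsilon$, and $\log f'(x)/\log a\notin\Q$ on a set of $\mu$-measure greater than $1-\varepsilon$.
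\item\label{part:size} If $\mu(E)>0$ or $\nu(E)>0$, then for infinitely many $n$ the set $E$ cannot be covered by $e^{\phi(n)}$ arcs of length $e^{-n}$.
\end{enumerate}
\end{thm}

Furstenberg's conjecture is equivalent to the mutual singularity of any two singular non-atomic measures invariant under $T_a$ and $T_b$ respectively (Proposition \ref{prop:equiv}). By part (\ref{part:ab}), this form of the conjecture is false once an arbitrarily small $C^\infty$ change of coordinates is allowed. In particular, it cannot be proved by an argument that is insensitive to such a change.

The three positive-entropy statements quoted above all fail for these measures. For the last of them, note that $f(x)$ is generic for $\nu$ with $\mu$-probability greater than $1-\varepsilon$. Part (\ref{part:size}) shows that they are not restored by imposing a subexponential lower bound on covering numbers at infinitely many scales. We do not obtain the exact equality $f\mu=\nu$, and we do not decide Furstenberg's conjecture itself.

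The maps in Theorem \ref{thm:main} are built to fit the measures. Entropy zero also behaves differently under a fixed analytic map. By \cite[Theorem 3]{H18}, if $\mu$ is $T_a$-ergodic with $0<\dim\mu<1$, and $f'$ is piecewise strictly monotone, then every limit of $\frac1N\sum_{n<N}T_a^n(f\mu)$ has dimension larger than $\dim\mu$. This does not extend to non-atomic measures of dimension zero. A number is \emph{deterministic} in base $a$ if every limit of the empirical measures of its $T_a$-orbit has entropy zero.

\begin{thm}\label{thm:square}
Let $a\ge2$ and $f(x)=x^2$. There is a non-atomic, $T_a$-invariant and ergodic probability measure $\mu$ on $[0,1)$ such that $x^2$ is deterministic in base $a$ for $\mu$-a.e.\ $x$, and every weak-$*$ accumulation point of $\frac1N\sum_{n<N}T_a^n(f\mu)$ has entropy zero.
\end{thm}

Our last result shows that in \cite[Theorem 1]{H18} one cannot replace ``onto'' by ``into'', even for minimal sets and with any finite amount of smoothness.

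\begin{thm}\label{thm:embed}
For each $a\ge2$ there is an infinite minimal $T_a$-invariant set $X\subseteq\T$ with the following property. For all integers $b\ge2$ and $r\ge1$, there are $C^r$-diffeomorphisms of $\T$, arbitrarily $C^r$-close to the identity, that map $X$ into a proper closed $T_b$-invariant set.
\end{thm}

This should be compared with the recent theorem of Hochman \cite{H26} that, when $a\not\sim b$, almost every point of a non-atomic $T_a$-ergodic measure has a dense $T_b$-orbit. By Theorem \ref{thm:embed} that conclusion is not stable under $C^r$-perturbation. Among other related work, Badea and Grivaux \cite{BG} disproved Fourier-analytic strengthenings of Furstenberg's conjecture, and Tong \cite{T} showed that a generic pair of expanding circle maps has no common invariant measure.

We briefly describe the proof of Theorem \ref{thm:main}. Near a typical point, the measures look like a single atom at most scales, and split into a long arithmetic progression at a very sparse sequence of scales. An affine map takes one progression to another, and its slope is the ratio of their steps. These affine maps fit together smoothly if the slope at each level repeats the previous slope to very high accuracy. But rounding in two different bases produces errors in the slopes, and each error must be reproduced at all later levels.

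To achieve this, we label the points of each progression by a large box in a finitely generated group that contains all the possible slopes. The label of a point determines the step of the progression into which it next splits. Multiplication by a slope then only shifts the progression along itself, and loses a small part of it. The labels must be written in the digits, where there is little room, so the group must have few generators. The main ingredient is a way of rounding that ensures this (Proposition \ref{prop:saw}). The general scheme is periodic approximation in the spirit of Anosov and Katok \cite{AK}, followed by an extension of Whitney type \cite{W}.

We leave open what happens for smoother maps.

\begin{problem}
Can the map in Theorem \ref{thm:main}(\ref{part:ab}) be taken in a Gevrey class? Does Theorem \ref{thm:embed} hold with $r=\infty$ when $a\not\sim b$?
\end{problem}

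Section \ref{sec:equiv} contains the reformulation of Furstenberg's conjecture, and Section \ref{sec:saw} the two tools for the main construction. Theorems \ref{thm:main}, \ref{thm:square} and \ref{thm:embed} are proved in Sections \ref{sec:main}, \ref{sec:square} and \ref{sec:embed}, which are independent of each other. Throughout, $\{x\}$ is the fractional part of $x$, and $\|x\|$ is the distance from $x$ to $\Z$. Implied constants depend only on the bases unless indicated.

\section{\label{sec:equiv}Reformulating the conjecture}

\begin{prop}\label{prop:equiv}
For $a,b\ge2$ the following are equivalent.
\begin{enumerate}
\item Lebesgue measure is the only non-atomic probability measure invariant under both $T_a$ and $T_b$.
\item If $\mu,\nu$ are singular non-atomic probability measures, invariant under $T_a,T_b$ respectively, then $\mu\perp\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
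The maps $T_a,T_b$ preserve the classes of atomic, absolutely continuous, and singular non-atomic measures. So the three corresponding parts of a jointly invariant measure are jointly invariant, and the absolutely continuous part is a multiple of Lebesgue measure. Thus (1) says exactly that no jointly invariant measure has a non-zero singular non-atomic part. This follows from (2) by taking $\mu=\nu$.

Suppose that (2) fails, so that some measure $\eta\ne0$ satisfies $\eta\le\mu$ and $\eta\le\nu$. Let $\bar\mu,\bar\eta$ be limits of $\frac1N\sum_{n<N}T_b^n\mu$ and $\frac1N\sum_{n<N}T_b^n\eta$ along a common subsequence. Then $\bar\mu$ is jointly invariant and $0\ne\bar\eta\le\bar\mu$. Also $\bar\eta\le\nu$, so $\bar\eta$ is singular and non-atomic. Hence (1) fails.
\end{proof}

\section{\label{sec:saw}Sawtooth orbits and labels}

For a list $g=(g_1,\dots,g_d)$ of positive numbers and $p\in\Z^d$, write $g^p=\prod_i g_i^{p_i}$ and $|p|=\max_i|p_i|$. For $L>0$ define the sawtooth function
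\[
\tau_L(\theta)=L\lceil\theta/L\rceil-\theta .
\]
The next proposition gives orbits whose logarithms follow $-\tau_L$, and which lie exactly in a group whose number of generators is much smaller than $L$.

\begin{prop}\label{prop:saw}
Let $c\ge2$ be an integer, let $m$ be a sufficiently large integer, and put $L=m^{10}$. There is a list $g$ of $3m^2+3$ positive numbers with the following property. For every $\theta\in\R$ there is $\xi\in\R$ such that, whenever $0\le n<m^{12}$ and $\theta+n\log c$ is at distance at least $m^9$ from $L\Z$,
\begin{enumerate}
\item $\{c^n\xi\}=g^p$ for some $p$ with $|p|=O(m^{12})$;
\item $\bigl|\log\{c^n\xi\}+\tau_L(\theta+n\log c)\bigr|\le e^{-m^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a number \emph{short} if it has the form
\[
c^q\prod_{i=0}^{3m^2}(1+c^{-i})^{q_i},\qquad q,q_i\in\Z,\quad |q|\le 2L,\quad 0\le q_i\le2c .
\]
A short number equals $Wc^s$, where $s\in\Z$ and $W$ is a positive integer with $\log W=O(m^4)$.

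Every $t\in[-L,0]$ is within $c^{-3m^2}\le e^{-2m^2}$ of the logarithm of a short number. Indeed, take $q=\lfloor t/\log c\rfloor$ and choose $q_0,q_1,\dots$ greedily. Before step $i$ the remainder lies in $[0,c^{1-i}]$. Since $c^{-i}/2\le\log(1+c^{-i})\le c^{-i}$, we get $q_i\le2c$, and the new remainder lies in $[0,c^{-i}]$.

Let $\rho$ be the short number obtained from $t=-L$. Let $g$ consist of $c$, the numbers $1+c^{-i}$ for $0\le i\le3m^2$, and $1-\rho$. Given $\theta$, we may assume that $\theta\in(-L,0]$. Let $\lambda$ be the short number obtained from $t=\theta$, and put
\[
\xi=\frac{\lambda}{1-\rho}=\sum_{j\ge0}\lambda\rho^j .
\]

Fix $n$ as in the statement, and let $\theta'=\theta+n\log c$ and $h=\lceil\theta'/L\rceil$. Then $0\le h=O(m^2)$, and for $0\le j\le h$,
\[
\log(c^n\lambda\rho^j)=\theta'-jL+O(m^2e^{-2m^2}).
\]
For $j<h$ this is at least $m^9-1$. On the other hand $c^n\lambda\rho^j=Wc^s$, with $W$ a positive integer and $\log W=O(m^6)$. So $s>0$, and $c^n\lambda\rho^j$ is an integer. Therefore
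\[
c^n\xi\equiv\frac{c^n\lambda\rho^h}{1-\rho}\pmod1 .
\]
The logarithm of the right side is $-\tau_L(\theta')+O(m^2e^{-2m^2})$, which is negative because $\tau_L(\theta')\ge m^9$. So the right side equals $\{c^n\xi\}$, and both assertions follow.
\end{proof}

Next we label an interval of integers by a box. Fix integers $N,d\ge2$ and $R\ge N^d$, and let $V=\{0,\dots,R-1\}$. For $p\in\Z^d$ put $\langle p\rangle=\sum_i p_iN^{i-1}$. Each $v\in V$ equals $\langle D(v)\rangle$ for a unique $D(v)\in\Z^d$ whose first $d-1$ coordinates lie in $[0,N)$. Say that $v$ \emph{accepts} $p$ if $v+\langle p\rangle\in V$ and $D(v+\langle p\rangle)=D(v)+p$.

\begin{lem}\label{lem:accept}
The proportion of $v\in V$ that do not accept $p$ is at most $4d|p|/N$.
\end{lem}

\begin{proof}
An element $v$ accepts $p$ if $v+\langle p\rangle\in V$ and $|p|\le D(v)_i<N-|p|$ for all $i<d$. Since $|\langle p\rangle|\le2|p|N^{d-1}$, the first condition fails for a proportion at most $2|p|/N$. The digit $D(v)_i$ has period $N^i\le R$ and is equidistributed over each period. So each of the other conditions fails for a proportion at most $4|p|/N$.
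\end{proof}

\section{\label{sec:main}Proof of Theorem \ref{thm:main}}

The letter $c$ stands for either $a$ or $b$.

\medskip
\textbf{Parameters}: Let $M$ be a large integer, and put $L_k=M^{10^{k+1}}$ for $k\ge-1$. Thus $L_{-1}=M$ and $L_k=L_{k-1}^{10}$. For $k\ge0$ let
\[
\delta_k=\exp(-L_{k-1}L_k),\qquad N_k=L_k^{14}.
\]
Points at level $k$ will be $e^{-L_k}$-separated, and errors at that level will be $O(\delta_k)$. Since $\phi(n)=o(n)$, we can choose numbers $\beta_k\ge1/L_{k-1}$, for $k\ge1$, such that
\[
\sum_{k\ge1}\beta_k\le1/M,\qquad\text{and}\qquad\beta_kL_k\ge4\phi(L_k)\ \text{ for infinitely many }k .
\]

Let $g_0$ be the list $(a,b)$. For $k\ge1$ let $g_k$ be the list that begins with $a,b,e^{\delta_k}$ and continues with the two lists given by Proposition \ref{prop:saw} for $m=L_{k-1}$ and $c=a,b$. The length $d_k$ of $g_k$ satisfies $d_k\le6L_{k-1}^2+9\le L_k$. Choose primes
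\[
R_0\in[N_0^2,2N_0^2],\qquad R_k\in[e^{\beta_kL_k/2},2e^{\beta_kL_k/2}]\quad(k\ge1).
\]
Since $\beta_kL_k\ge L_{k-1}^9$, these primes increase with $k$, and $N_k^{d_k}\le R_k\le e^{L_k}$.

Identify $V_k=\{0,\dots,R_k-1\}$ with $\Z/R_k\Z$. On $V_k$ we use the notation of Lemma \ref{lem:accept} with parameters $N_k,d_k,R_k$, and we define
\[
\theta_k(v)=\log g_k^{D(v)} .
\]
Put $r_{k,a}=1$ and $r_{k,b}=N_k$. These are the values of $\langle\cdot\rangle$ at the first two basis vectors. So by Lemma \ref{lem:accept},
\begin{equation}\label{eq:step}
\theta_k(v+r_{k,c})=\theta_k(v)+\log c
\end{equation}
for all but a proportion $4L_k^{-13}$ of $v\in V_k$.

Let $\Omega=\prod_{k\ge0}V_k$, with Haar measure $\Prob$, and let $S_c:\Omega\to\Omega$ be translation by $(r_{k,c})_{k\ge0}$. It is ergodic, because the $R_k$ are distinct primes and $0<r_{k,c}<R_k$.

\medskip
\textbf{Level zero}: Since $a\not\sim b$, the numbers $e^{\theta_0(v)}$, $v\in V_0$, are distinct positive integers. Choose $\zeta$ so that the points $z(v)=\{e^{\theta_0(v)}\zeta\}$ are $R_0^{-2}$-separated in $\T$. This is possible because there are fewer than $R_0^2/2$ pairs, and each excludes a set of $\zeta\in[0,1]$ of measure $2R_0^{-2}$. Define
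\[
x_{0,c}(\omega)=\sum_{n\ge0}\lfloor c\,z(\omega_0+nr_{0,c})\rfloor\,c^{-n-1}.
\]
Let $H_{0,c}$ be the event that \eqref{eq:step} holds at $\omega_0+nr_{0,c}$ for all $0\le n<3M^{11}$. It has probability $1-O(1/M)$. On this event the first $3M^{11}$ coefficients of the series are the leading base-$c$ digits of $z(\omega_0)$, so
\begin{equation}\label{eq:zero}
|x_{0,c}(\omega)-z(\omega_0)|\le\delta_0 .
\end{equation}

\medskip
\textbf{Higher levels}: Fix $k\ge1$, and write $m=L_{k-1}$ and $\ell=3m^{11}$. Then $L_k=m^{10}$ and $c^{-\ell}\le\delta_k^2$.

Translation by $r=r_{k-1,c}$ permutes $V_{k-1}$ cyclically. Cut the cycle into segments of $m^{12}$ consecutive elements, with at most one shorter segment left over. Call a segment \emph{clean} if it has full length and \eqref{eq:step} holds at each of its elements. For a clean segment with first element $v_0$, let $\xi$ be given by Proposition \ref{prop:saw} for $\theta=\theta_{k-1}(v_0)$, and put
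\[
w_{k,c}(v_0+nr)=\lfloor c\{c^n\xi\}\rfloor,\qquad\gamma_{k,c}(v_0+nr)=\{c^n\xi\}\qquad(0\le n<m^{12}).
\]
On the other segments put $w_{k,c}=0$. Call $v=v_0+nr$ \emph{$c$-regular} if its segment is clean, $n\le m^{12}-\ell$, and $\theta_{k-1}(v)$ is at distance at least $\beta_kL_k$ from $L_k\Z$. For such $v$, Proposition \ref{prop:saw} gives
\begin{gather}
\gamma_{k,c}(v)=g_k^p\quad\text{for some }p\text{ with }|p|=O(m^{12}),\label{eq:group}\\
\bigl|\log\gamma_{k,c}(v)+\tau_{L_k}(\theta_{k-1}(v))\bigr|\le e^{-m^2}.\label{eq:saw}
\end{gather}

Writing $[\,\cdot\,]$ for the representative in $\{0,\dots,R_k-1\}$, define
\begin{equation}\label{eq:xk}
x_{k,c}(\omega)=\sum_{n\ge0}[\omega_k+nr_{k,c}]\;w_{k,c}(\omega_{k-1}+nr_{k-1,c})\;c^{-n-1}.
\end{equation}
This depends only on $\omega_{k-1}$ and $\omega_k$. Let $H_{k,c}$ be the event that $\omega_{k-1}$ is $c$-regular and $\omega_k<R_k-\ell N_k$.

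\begin{claim}\label{cl:ap}
We have $\Prob(H_{k,c})=1-O(\beta_k)$. There is a function $t_{k,c}$ on $V_{k-1}$ such that for $\omega\in H_{k,c}$ and $\gamma=\gamma_{k,c}(\omega_{k-1})$,
\begin{gather}
10e^{-L_k}\le\gamma\le\frac{\delta_{k-1}}{2R_k},\qquad0\le x_{k,c}(\omega)\le\delta_{k-1},\label{eq:size}\\
|x_{k,c}(\omega)-\omega_k\gamma-t_{k,c}(\omega_{k-1})|\le\delta_k.\label{eq:ap}
\end{gather}
\end{claim}

\begin{proof}
The segments that are not clean occupy a proportion at most $4m^{-13}m^{12}+m^{12}/R_{k-1}=O(1/m)$ of $V_{k-1}$. The condition on $n$ removes a proportion $O(1/m)$. Along a clean segment, $\theta_{k-1}$ is an arithmetic progression of step $\log c$, passing $O(m^2)$ multiples of $L_k$. So $O(m^2\beta_kL_k)=O(\beta_km^{12})$ of its terms are too close to $L_k\Z$. Finally $\ell N_k/R_k=O(1/m)$. Since $\beta_k\ge1/m$, this proves the first statement.

By regularity and \eqref{eq:saw}, $e^{-L_k+\beta_kL_k-1}\le\gamma\le e^{-\beta_kL_k+1}$. The bounds on $\gamma$ follow, using $\beta_kL_k\ge m^9$ and $\delta_{k-1}\ge e^{-m^2}$.

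Write $w_n=w_{k,c}(\omega_{k-1}+nr_{k-1,c})$, and put
\[
u=\sum_{n<\ell}w_nc^{-n-1},\qquad t_{k,c}(\omega_{k-1})=\sum_{n<\ell}nr_{k,c}w_nc^{-n-1}.
\]
The numbers $w_0,\dots,w_{\ell-1}$ are the leading digits of $\gamma$, so $\gamma-\delta_k^2\le u\le\gamma$. For $n<\ell$ no reduction modulo $R_k$ occurs in \eqref{eq:xk}. Hence these terms sum to $\omega_ku+t_{k,c}(\omega_{k-1})$, and this sum is at most $R_k\gamma$. The remaining terms sum to a number in $[0,R_k\delta_k^2]$. As $R_k\delta_k^2\le\delta_k$, we obtain \eqref{eq:ap} and the rest of \eqref{eq:size}.
\end{proof}

\medskip
\textbf{The measures}: By Claim \ref{cl:ap} and the Borel--Cantelli lemma, the series $x_c=\sum_{k\ge0}x_{k,c}$ converges almost everywhere. From the definitions, $c\,x_{k,c}(\omega)-x_{k,c}(S_c\omega)\in\Z$ for each $k\ge0$. Thus, modulo $1$, we have $T_c\circ x_c=x_c\circ S_c$ almost everywhere.

Let $\mu$ and $\nu$ be the distributions of $x_a\bmod1$ and $x_b\bmod1$. The systems $(\T,\mu,T_a)$ and $(\T,\nu,T_b)$ are factors of ergodic group rotations, so they are ergodic and have entropy zero.

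\begin{claim}\label{cl:sep}
Let $\omega,\tilde\omega\in\bigcap_{j\ge k}H_{j,c}$ first differ in coordinate $k$. Then for all $k\le n\le\infty$,
\[
\Bigl\|\sum_{j\le n}x_{j,c}(\omega)-\sum_{j\le n}x_{j,c}(\tilde\omega)\Bigr\|>e^{-L_k}.
\]
\end{claim}

\begin{proof}
The terms with $j<k$ cancel. By \eqref{eq:size}, those with $j>k$ contribute at most $2\delta_k$ to each sum. Up to an error of $2\delta_k$, the terms with $j=k$ differ by $z(\omega_0)-z(\tilde\omega_0)$ if $k=0$, and by $(\omega_k-\tilde\omega_k)\gamma_{k,c}(\omega_{k-1})$ if $k\ge1$. In both cases this number is at distance at least $10e^{-L_k}$ from $\Z$. Since $\delta_k\le e^{-L_k}$, the claim follows.
\end{proof}

\textbf{Proof of part (\ref{part:size}) and non-atomicity}: Let $I$ be an arc of length $e^{-L_k}$. By Claim \ref{cl:sep}, once $\omega_0,\dots,\omega_{k-1}$ are fixed, at most one value of $\omega_k$ occurs in the event $\{x_c\in I\}\cap\bigcap_{j\ge k}H_{j,c}$. So this event has probability at most $1/R_k$.

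Now $\Prob(\bigcap_{j\ge k}H_{j,c})\to1$ as $k\to\infty$. Hence, for large $k$, covering a set of measure $\alpha>0$ requires at least $\alpha R_k/2$ arcs of length $e^{-L_k}$. This number tends to infinity, so there are no atoms. For infinitely many $k$ it exceeds $e^{\beta_kL_k/4}\ge e^{\phi(L_k)}$, which proves (\ref{part:size}).

\medskip
\textbf{Matching the labels}: We treat parts (\ref{part:ab}) and (\ref{part:aa}) together. Fix $c\in\{a,b\}$ and a sequence $\kappa=(\kappa_k)_{k\ge0}$ of zeros and ones with $\kappa_0=0$. The sequence is only needed for part (\ref{part:aa}).

Define a map $\omega\mapsto\omega'$ of $\Omega$ recursively. Put $\omega'_0=\omega_0$, $\sigma_0=1$ and $p_0=0$. For $k\ge1$, if $\omega_{k-1}$ is $a$-regular and $\omega'_{k-1}$ is $c$-regular, put
\[
\sigma_k=\frac{\gamma_{k,c}(\omega'_{k-1})}{\gamma_{k,a}(\omega_{k-1})} .
\]
Using \eqref{eq:group}, choose $p_k\in\Z^{d_k}$, as a function of $\omega_{k-1},\omega'_{k-1},\kappa_k$, with
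\[
g_k^{p_k}=\sigma_ke^{\kappa_k\delta_k},\qquad|p_k|=O(L_{k-1}^{12}).
\]
If either regularity condition fails, put $\sigma_k=1$ and $p_k=0$. In both cases let
\[
\omega'_k=\omega_k+\langle p_k\rangle\bmod R_k .
\]
Each coordinate is translated by a function of the earlier ones, so $\omega\mapsto\omega'$ preserves $\Prob$.

Let $G$ be the set of $\omega$ such that, for all $k\ge0$, we have $\omega\in H_{k,a}$, $\omega'\in H_{k,c}$, and $\omega_k$ accepts $p_k$. Since $\omega_k$ is independent of $p_k$, Lemma \ref{lem:accept} shows that the last condition fails with probability $O(d_kL_{k-1}^{12}/N_k)=O(1/L_{k-1})$. Together with Claim \ref{cl:ap} this gives
\begin{equation}\label{eq:G}
\Prob(G)=1-O(1/M).
\end{equation}

\begin{claim}\label{cl:slope}
For $\omega\in G$ and $k\ge0$, we have $|\log\sigma_{k+1}-\log\sigma_k-\kappa_k\delta_k|\le\delta_k/10$.
\end{claim}

\begin{proof}
Let $s=\log\sigma_k+\kappa_k\delta_k$. By induction on $k$ we have $|s|\le1$. Since $\omega_k$ accepts $p_k$, we have $\theta_k(\omega'_k)=\theta_k(\omega_k)+s$. Since $\omega_k$ is $a$-regular, no multiple of $L_{k+1}$ lies between these two values. So
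\[
\tau_{L_{k+1}}(\theta_k(\omega_k))-\tau_{L_{k+1}}(\theta_k(\omega'_k))=s .
\]
Applying \eqref{eq:saw} twice at level $k+1$ gives $|\log\sigma_{k+1}-s|\le2e^{-L_k^2}\le\delta_k/10$.
\end{proof}

\textbf{The diffeomorphism}: For $\omega\in G$ put
\[
X_k=\sum_{j\le k}x_{j,a}(\omega),\qquad Y_k=\sum_{j\le k}x_{j,c}(\omega'),\qquad X=x_a(\omega),\qquad Y=x_c(\omega').
\]
The real numbers $X_k,Y_k$ depend only on $\omega_0,\dots,\omega_k$. By \eqref{eq:size} they are within $2\delta_k$ of $X,Y$ respectively.

Let $A_0$ be the identity map of $\R$. For $k\ge1$ let $A_k$ be the affine map of slope $\sigma_k$ that sends
\[
X_{k-1}+t_{k,a}(\omega_{k-1})\quad\text{to}\quad Y_{k-1}+t_{k,c}(\omega'_{k-1})+\langle p_k\rangle\gamma_{k,c}(\omega'_{k-1}).
\]
It depends only on $\omega_0,\dots,\omega_{k-1}$. On $G$ we have $\omega'_k=\omega_k+\langle p_k\rangle$ as integers. Hence $A_k$ sends
\[
X_{k-1}+t_{k,a}(\omega_{k-1})+\omega_k\gamma_{k,a}(\omega_{k-1})\quad\text{to}\quad Y_{k-1}+t_{k,c}(\omega'_{k-1})+\omega'_k\gamma_{k,c}(\omega'_{k-1}).
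\]
Using \eqref{eq:ap}, or \eqref{eq:zero} when $k=0$, we conclude that
\begin{equation}\label{eq:AX}
A_k(X)=Y+O(\delta_k)\qquad(k\ge0).
\end{equation}
By \eqref{eq:AX} and Claim \ref{cl:slope}, the affine function $A_{k+1}-A_k$ has slope $O(\delta_k)$, and its value at $X_k$ is $O(\delta_k)$.

Fix a smooth function $\psi$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For each of the finitely many initial segments $(\omega_0,\dots,\omega_k)$ of points of $G$, put
\[
h_k(t)=\psi\bigl(e^{L_k}(t-X_k)\bigr)\,\bigl(A_{k+1}(t)-A_k(t)\bigr)\qquad\text{for }|t-X_k|\le\tfrac12e^{-L_k}.
\]
By Claim \ref{cl:sep} these intervals are disjoint modulo $1$. Extend $h_k$ periodically, and by zero elsewhere. Then $h_k$ is smooth, and for each $s\ge0$,
\[
\|h_k\|_{C^s}=O_s(\delta_ke^{sL_k})=O_s\bigl(e^{-(L_{k-1}-s)L_k}\bigr).
\]
For fixed $s$ these bounds are summable over $k$, and their sum tends to $0$ as $M\to\infty$. So if $M$ is large enough, independently of $\kappa$, the map
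\[
f(t)=t+\sum_{k\ge0}h_k(t)
\]
induces a diffeomorphism of $\T$ that lies in $\mathcal U$.

For $\omega\in G$ we have $|X-X_k|<\frac14e^{-L_k}$, so $h_k=A_{k+1}-A_k$ near $X$. The series for $f(X)$ and $f'(X)$ therefore telescope, and \eqref{eq:AX} gives
\begin{equation}\label{eq:f}
f(x_a(\omega))=x_c(\omega'),\qquad f'(x_a(\omega))=\sigma_\infty:=\lim_{k\to\infty}\sigma_k\qquad(\omega\in G).
\end{equation}

\medskip
\textbf{Proof of parts (\ref{part:ab}) and (\ref{part:aa})}: Choose $M$ so large that $f\in\mathcal U$ and, by \eqref{eq:G}, $\Prob(G)>1-\varepsilon$. Take $c=b$. The random points $f(x_a(\omega))$ and $x_b(\omega')$ have distributions $f\mu$ and $\nu$, and by \eqref{eq:f} they agree on $G$. This proves (\ref{part:ab}).

Taking $c=a$ gives $\tv(f\mu,\mu)<\varepsilon$ in the same way, for every $\kappa$. It remains to choose $\kappa$. Suppose that $\kappa,\tilde\kappa$ first differ at index $k$, and that $\omega$ lies in both of the corresponding sets $G$. The two values of $\sigma_k$ are equal. So by Claim \ref{cl:slope} the two values of $\log\sigma_\infty$ differ by at least
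\[
\tfrac45\delta_k-3\sum_{j>k}\delta_j>0 .
\]
Thus for each $\omega$ there are only countably many $\kappa$ for which $\omega\in G$ and $\log\sigma_\infty/\log a\in\Q$. Choose $\kappa_1,\kappa_2,\dots$ by tossing a fair coin. By Fubini's theorem, for almost every $\kappa$ we have $\log\sigma_\infty/\log a\notin\Q$ for a.e.\ $\omega\in G$. By \eqref{eq:f} this proves (\ref{part:aa}). \qed

\section{\label{sec:square}Proof of Theorem \ref{thm:square}}

The coefficients of the square of a periodic power series grow linearly, at a rate given by a cyclic self-convolution. We make this convolution vanish at most residues by means of rare changes to the coefficients.

\medskip
\textbf{Periodic sequences}: Let $P_k=2^{4^k}$ and $Q_k=P_{k+1}/P_k=P_k^3$ for $k\ge0$. Put $J_k(u)=1+u+\dots+u^{Q_k-1}$, and define integer polynomials by
\[
A_0(t)=1,\qquad A_{k+1}(t)=A_k(t)\bigl(J_k(t^{P_k})-Q_k/2\bigr).
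\]
Then $\deg A_k<P_k$. Let $c_k:\Z\to\Z$ be the $P_k$-periodic extension of the coefficients of $t^0,\dots,t^{P_k-1}$ in $A_k$. Thus $c_{k+1}(n)=(1-Q_k/2)c_k(n)$ if $n\bmod P_{k+1}<P_k$, and $c_{k+1}(n)=c_k(n)$ otherwise. In particular $|c_k|\le P_k$.

Modulo $u^{Q_k}-1$ we have $J_k^2\equiv Q_kJ_k$, and hence $(J_k-Q_k/2)^2\equiv Q_k^2/4$. This is the familiar fact that reflection about the mean is an involution. So for $k\ge1$, the polynomial $A_k^2$ is congruent modulo $t^{P_k}-1$ to a constant multiple of $A_{k-1}^2$. Therefore
\begin{equation}\label{eq:cyc}
\sum_{n\bmod P_k}c_k(n)c_k(N-n)=0\qquad\text{unless }N\bmod P_k<2P_{k-1}.
\end{equation}

\medskip
\textbf{The measure}: Let $\omega$ be a Haar-random $2$-adic integer, so that $c_k(\omega+n)$ is well defined. For $k\ge1$ let $E_k$ be the set of $N\ge0$ for which $\omega+N$ or $2\omega+N$ has residue less than $2P_{k-1}$ modulo $P_k$. The probability that $\min E_k<P_{k-1}^2$ is $O(P_{k-1}^{-2})$. So almost surely there is $k_0\ge1$ with
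\begin{equation}\label{eq:late}
\min E_k\ge P_{k-1}^2\qquad(k\ge k_0).
\end{equation}

Put $F_k(t)=\sum_{n\ge0}c_k(\omega+n)t^n$, and let
\[
B_k=\{n\ge0:(\omega+n)\bmod P_{k+1}<P_k\}\subseteq E_{k+1}.
\]
For $k\ge k_0$ we have $s_k:=\min B_k\ge P_k^2$. So $B_k$ is a union of complete intervals of $P_k$ integers, and
\[
F_{k+1}=F_k-\tfrac12Q_kD_k,\qquad D_k(t)=\sum_{n\in B_k}c_k(\omega+n)t^n=\frac{t^{s_k}A_k(t)}{1-t^{P_{k+1}}}.
\]
Thus $F_k$ converges coefficientwise to a series $F$ with integer coefficients. At $t=1/a$, the absolute values of the terms of $\frac12Q_kD_k$ sum to at most $P_{k+1}2^{-P_k^2}$. So $\xi(\omega)=F(1/a)$ converges absolutely, and $a\xi(\omega)-\xi(\omega+1)\in\Z$. Let $\mu$ be the distribution of $x=\{\xi(\omega)\}$. It is $T_a$-invariant and ergodic, being a factor of the $2$-adic odometer.

The rational number $F_k(1/a)$ has denominator dividing $a^{P_k}-1$, and its distance from $\xi$ is $o(a^{-P_k})$. If $\xi$ were rational, it would therefore equal $F_k(1/a)$ for all large $k$. This is impossible, because $D_k(1/a)\ne0$: each factor $J_j(a^{-P_j})-Q_j/2$ of $A_k(1/a)$ is negative. So $\mu$-a.e.\ point is irrational. Atoms of an invariant measure are periodic points, so $\mu$ is non-atomic.

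\medskip
\textbf{The square}: Let $q_k(N)$ be the coefficient of $t^N$ in $F_k^2$.

\begin{claim}\label{cl:sq}
If $k\ge k_0$ and $N\notin\bigcup_{j\ge k}E_j$, then the coefficients of $t^N$ in $F$ and $F^2$ are $c_k(\omega+N)$ and $q_k(N\bmod P_k)$ respectively.
\end{claim}

\begin{proof}
The first assertion holds because $N\notin B_j$ for $j\ge k$. For the second, write
\[
F_{j+1}^2-F_j^2=-Q_jF_jD_j+\tfrac14Q_j^2D_j^2\qquad(j\ge k).
\]
The series $D_j^2$ is supported on $B_j+B_j\subseteq E_{j+1}$. The coefficient of $t^N$ in $F_jD_j$ is
\[
\sum_{n\in B_j,\;n\le N}c_j(\omega+n)c_j(\omega+N-n).
\]
As $N\notin B_j$, this is a sum over complete periods of $c_j$. As $N\notin E_j$, it vanishes by \eqref{eq:cyc}. So the coefficient of $t^N$ in $F^2$ is $q_k(N)$. Finally, $q_k(N)-q_k(N\bmod P_k)$ is a sum of $c_k(\omega+n)c_k(\omega+N-n)$ over complete periods, and it vanishes because $N\notin E_k$.
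\end{proof}

Write $x=\xi-p$ with $p\in\Z$, and let $y(N)$ be the coefficient of $t^N$ in $F^2-2pF$. Then
\[
T_a^n(x^2)=\sum_{i\ge1}y(n+i)a^{-i}\bmod1 .
\]
Let $y_k(N)=q_k(N\bmod P_k)-2p\,c_k(\omega+N)$, which is $P_k$-periodic. Choose $k_1\ge k_0$ with $2|p|\le P_{k_1}^2$, and let $k\ge k_1$. Then $|y_k|\le2P_k^3$. By Claim \ref{cl:sq}, $y(N)=y_k(N)$ unless $N\in E_j$ for some $j\ge k$. If $j$ is the largest such index, then $y(N)=y_{j+1}(N)$. Consequently
\[
|y-y_k|\le\sum_{j\ge k}4P_{j+1}^3\,1_{E_j}.
\]

Call $n$ \emph{bad} if $(n,n+P_{j-1}]$ meets $E_j$ for some $j\ge k$. If $n$ is not bad, then $T_a^n(x^2)$ is within
\[
\eta_k=\sum_{j\ge k}4P_{j+1}^3\,2^{-P_{j-1}}
\]
of $\sum_{i\ge1}y_k(n+i)a^{-i}$, which is $P_k$-periodic in $n$. Note that $\eta_k\to0$.

The integers that are bad because of a given $j$ lie in two intervals of length at most $3P_{j-1}$ in each period of length $P_j$. By \eqref{eq:late}, none of them is less than $P_{j-1}^2/2$. So they form a proportion $O(1/P_{j-1})$ of every initial interval $[0,N)$. Summing over $j\ge k$, the orbit of $x^2$ visits the open set
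\[
U_k=\{u\in\T:\|T_a^{P_k}u-u\|>2\eta_k\}
\]
with upper frequency $O(1/P_{k-1})$.

Let $\lambda$ be a limit of empirical measures of this orbit. Then $\lambda(U_k)\to0$. The same holds if $\lambda$ is an accumulation point of $\frac1N\sum_{n<N}T_a^n(f\mu)$, since Fatou's lemma gives
\[
\lambda(U_k)\le\Prob(k_1>k)+O(1/P_{k-1}).
\]
In either case $T_a^{P_k}$ tends to the identity in $\lambda$-measure, so $u$ is $\lambda$-almost surely a measurable function of $T_au$. The entropy of $\lambda$ is the conditional entropy of the first digit of $u$ given $T_au$, and is therefore zero. \qed

\section{\label{sec:embed}Proof of Theorem \ref{thm:embed}}

Let $X$ be the set of points $\sum_{i\ge1}t_ia^{-i}\bmod1$, where $(t_i)$ ranges over the Thue--Morse subshift of $\{0,1\}^{\mathbb N}$. It is an infinite minimal $T_a$-invariant set.

\begin{claim}\label{cl:tm}
For every integer $K\ge1$ and every $0<\rho\le1/a$, the intersection of $X$ with an arc of length $\rho$ can be covered by $96K$ arcs of length $\rho^K$.
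\end{claim}

\begin{proof}
By Thue's theorem the Thue--Morse word is overlap-free \cite[Chapter 2]{L}. So distinct occurrences in it of a word $w$ of length $n$ start at least $n$ places apart. Choose $j$ with $2Kn\le2^j<4Kn$. Every factor of length $2Kn$ occurs in the image of one of $00,01,10,11$ under the $j$-th power of the Thue--Morse substitution. These four images are factors of length less than $8Kn$, so each contains at most $8K$ occurrences of $w$. Hence at most $32K$ factors of length $2Kn$ begin with $w$.

Now choose $n\ge1$ with $a^{-n-1}<\rho\le a^{-n}$. The arc meets at most three closed $a$-adic intervals of level $n$, and $a^{-2Kn}\le\rho^K$.
\end{proof}

We construct the map by successive small translations, as in the strategy for Schmidt's game \cite{S}. Put $C=768r$, and let $B>8C$ be a power of $b$. Fix a large $n_0$, and let $f_{n_0-1}$ be the identity. Suppose that $n\ge n_0$ and that $f_{n-1}$ is defined, with $|f_{n-1}'|\le2$. Put $\rho=B^{-n/(2r)}$.

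Remove from $\T$ all components of $\T\setminus X$ of length greater than $\rho$. By Claim \ref{cl:tm} with $K=2$, every arc of length $\sqrt\rho$ meets one of these components, provided that $n_0$ is large. So what remains is a finite family of closed arcs $J$, which cover $X$, have length less than $\sqrt\rho$, and are more than $\rho$ apart.

By Claim \ref{cl:tm} with $K=8r$, each set $X\cap J$ is covered by $C$ arcs of length $B^{-2n}$. So the set of $u\in[0,1]$ for which $\|B^nf_{n-1}(x)+u\|<1/(4C)$ for some $x\in X\cap J$ has measure at most
\[
C\Bigl(2B^{-n}+\frac1{2C}\Bigr)<1 .
\]
Choose $u_J\in[0,1]$ outside this set. Let $h_n:\T\to[0,B^{-n}]$ be a smooth function equal to $B^{-n}u_J$ on each $J$. Since the arcs are more than $\rho$ apart, we can arrange that
\[
\|h_n\|_{C^r}=O_r(B^{-n}\rho^{-r})=O_r(B^{-n/2}).
\]
Put $f_n=f_{n-1}+h_n$.

If $n_0$ is large, the bound $|f_n'|\le2$ persists, and $f_n$ converges in $C^r$ to a diffeomorphism $f$ as close to the identity as we wish. For $x\in X$ and $n\ge n_0$,
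\[
\|B^nf(x)\|\ge\frac1{4C}-\sum_{j>n}B^{n-j}\ge\frac1{8C}.
\]
For each $j\ge0$ there is $n\ge n_0$ such that $B^n/b^j$ is an integer not exceeding $B^{n_0}$. Therefore $f(X)$ is contained in
\[
Y=\Bigl\{y\in\T:\|b^jy\|\ge\frac1{8CB^{n_0}}\text{ for all }j\ge0\Bigr\}.
\]
This set is closed and $T_b$-invariant, and it does not contain $0$. \qed

\end{document}
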